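\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Zl}{\Z_l}
\newcommand{\Ql}{\Q_l}
\newcommand{\Fl}{\F_l}
\newcommand{\Qlbar}{\overline{\Q}_l}
\newcommand{\Flbar}{\overline{\F}_l}
\newcommand{\Qnr}{\Q_l^{\rm nr}}
\newcommand{\kk}{\mathbf k}
\newcommand{\e}{\mathbf e}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\rhobar}{\overline{\rho}}
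\newcommand{\omt}{\tilde{\omega}_2}
\newcommand{\GL}{{\rm GL}_2}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Deformations and group schemes of prime order]{Some Potentially Barsotti-Tate Deformation Rings via Group Schemes of Prime Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Notation, definitions, and results}

\noindent The letter $l$ stands for an odd prime, and all algebraic extensions of $\Ql$ are taken inside one algebraic closure $\Qlbar$. Write $G_K$ and $I_K$ for the absolute Galois group and the inertia group of such an extension $K$, and put $I_l=I_{\Ql}$. Choose $\pi$ with $\pi^{l^2-1}=-l$, and normalize the valuation $v$ on $\Qlbar$ by
$$ v(\pi)=1, \qquad v(l)=l^2-1. $$
For $r\in\Q$, let $\theta_r:I_l\to\Flbar^{\times}$ send $g$ to the residue of $g(w)/w$, where $w$ is any element of valuation $r$. Then $\omega_2=\theta_1$ is a fundamental character of order $l^2-1$; its Teichm\"uller lift is written $\omt$. The reduction $\omega$ of the cyclotomic character $\epsilon$ restricts to $\theta_{l+1}$ on $I_l$. An extension of $\chi_2$ by $\chi_1$, where $\chi_1,\chi_2:G_{\Ql}\to\Fl^\times$ satisfy $\chi_1/\chi_2=\omega$ on $I_l$, has a Kummer class in $(\Qnr)^{\times}\otimes\Fl$. It is \emph{peu ramifi\'e} if that class is represented by a unit \cite[\S2.4]{Serre87}.

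Fix integers $i,j$ with $1\le i\le l$, and set
$$ m=(l+1)j+i, \qquad \tau=\omt^{m}\oplus\omt^{lm}. $$
Let $\rhobar:G_{\Ql}\to\GL(\Fl)$ have centralizer $\Fl$, and let $R^{univ}$ be its universal deformation ring over $\Zl$. A deformation $\rho$ of $\rhobar$ to the integers of a finite extension of $\Ql$ has \emph{type $\tau$} when
\begin{enumerate}
\item it is potentially semistable, and its Hodge-Tate weights are $0$ and $1$;
\item its Weil-Deligne representation satisfies $WD(\rho)|_{I_l}\cong\tau$; and
\item the order of $\epsilon^{-1}\det\rho$ is finite and prime to $l$.
\end{enumerate}
The ring $R(\rhobar,2,\tau)$ is the quotient of $R^{univ}$ by the intersection of the kernels of the maps classifying these deformations. One calls $\tau$ \emph{weakly acceptable} for $\rhobar$ if this ring is a quotient of $\Zl[[X]]$. Nothing is lost by working over $\Zl$, since the corresponding ring over a larger ring of integers $\OO$ is $\OO\otimes_{\Zl}R(\rhobar,2,\tau)$ (Appendix A of \cite{CDT}).

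Our purpose is to give a short proof of the following theorem of Savitt \cite{Savitt04}, which is a case of Conjecture 1.2.3 of \cite{CDT}.

\begin{thm}\label{main}
Let $\rhobar:G_{\Ql}\to\GL(\Fl)$ be reducible with centralizer $\Fl$.
\begin{enumerate}
\item If $R(\rhobar,2,\tau)\ne0$, then either
$$ \rhobar|_{I_l}\cong\begin{pmatrix}\omega^{i+j}&*\\0&\omega^{1+j}\end{pmatrix}
\quad\text{with $*$ peu ramifi\'e when $i=2$,} $$
or
$$ \rhobar|_{I_l}\cong\begin{pmatrix}\omega^{1+j}&*\\0&\omega^{i+j}\end{pmatrix}
\quad\text{with $*$ peu ramifi\'e when $i=l-1$.} $$
\item The type $\tau$ is weakly acceptable for $\rhobar$. More precisely, $R(\rhobar,2,\tau)$ is topologically generated over $\Zl$ by the trace of any lift of Frobenius at which $\rhobar$ has distinct eigenvalues.
\end{enumerate}
\end{thm}

The modularity theorem of \cite{Savitt04} is a consequence. We recall Savitt's deduction of it, to which we add nothing new.

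\begin{thm}\label{modular}
Let $K/\Ql$ be finite, and let $\rho:G_{\Q}\to\GL(K)$ be continuous, odd, and unramified almost everywhere. Assume that $\rhobar$ is modular, and that it is absolutely irreducible over $\Q(\sqrt{(-1)^{(l-1)/2}l})$. Assume also that
\begin{itemize}
\item $\rhobar|_{G_{\Ql}}$ is reducible, is definable over $\Fl$, and has scalar centralizer;
\item $\rho|_{G_{\Ql}}$ is potentially Barsotti-Tate, with tame and irreducible Weil-Deligne representation.
\end{itemize}
Under these hypotheses $\rho$ is modular.
\end{thm}

\begin{proof}
The restriction of $WD(\rho|_{G_{\Ql}})$ to $I_l$ is one of our types $\tau$. Theorem 1.4.1 of \cite{BCDT} gives the conclusion provided that $\tau$ is weakly acceptable for $\rhobar$ and \emph{admits} $\rhobar$. The first condition is Theorem \ref{main}(2). The second holds if the reduction of the representation $\sigma_\tau$ of $\GL(\Fl)$ attached to $\tau$ has a constituent ${\rm Sym}^a\otimes\det^b$ for which $\rhobar|_{I_l}$ is an extension of $\omega^{-a-b}$ by $\omega^{1-b}$, peu ramifi\'e if $a=0$ (Section 1.3 of \cite{BCDT}). By Lemmas 3.1.1 and 4.2.4 of \cite{CDT}, the constituents are $(a,b)=(i-2,l-i-j)$, omitted if $i=1$, and $(l-1-i,-j)$, omitted if $i=l$. They give the two forms in Theorem \ref{main}(1), which coincide when $i=1$ or $l$. That theorem applies because an unramified twist of $\rho|_{G_{\Ql}}$ is a deformation of type $\tau$.
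\end{proof}

\begin{remark}
The proof of Theorem \ref{main} in \cite{Savitt04} classifies Breuil modules with descent data of ranks $1$, $2$, and $4$. A second proof \cite{Savitt05} constructs families of strongly divisible modules. For $l$ not too small the rings can also be read off from local models for moduli of Breuil-Kisin modules \cite{LMM}, or approached through the conjecture of \cite{BM}, whose proofs in \cite{Kisin,Paskunas} use the $l$-adic local Langlands correspondence. These later works prove more than Theorem \ref{main}: for instance, \cite{Savitt05} allows larger residue fields and irreducible $\rhobar$, and shows that the rings are nonzero. We do not recover those extensions.

The argument below makes no calculation with Breuil, Breuil-Kisin, or strongly divisible modules, and classifies no extension of group schemes. It works with the Oort-Tate equation $x^l=ax$ and the valuations of points. Breuil's theory enters only through his general theorem that crystalline representations with weights in $\{0,1\}$ come from $l$-divisible groups. As in \cite{Savitt04}, this serves to express the definition of $R(\rhobar,2,\tau)$ in terms of group schemes.
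\end{remark}

\section*{Acknowledgements}

The reduction in Section \ref{defthy} to group schemes with descent data is that of \cite{BCDT} and \cite{Savitt04}, though we retain less information about the Dieudonn\'e module. Lemma \ref{orderl} is Raynaud's computation of tame characters \cite[\S3.4]{Raynaud} with descent data added; the same list is obtained in \cite{Savitt04} from Breuil modules. Section \ref{ordertwo} is modelled on the study of the $l$-torsion of supersingular elliptic curves by Serre \cite[\S1]{Serre72} and by Lubin and Katz \cite[Ch.~3]{Katz}; see \cite{Arias} for a related argument in higher dimension. Valuations of points define the lower ramification filtration of \cite{Fargues,Hattori}, and the quantity estimated in Lemma \ref{three} is the degree of \cite{Fargues}. The use of ramification to restrict finite flat group schemes is familiar from \cite{Fontaine85}, and the analysis of triangular first-order deformations from, for example, \cite{Calegari}.

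\section{Deformation theory}\label{defthy}

From now on $\rhobar$ is as in Theorem \ref{main} and $R=R(\rhobar,2,\tau)$. We put $E=\Q_{l^2}(\pi)$, a tame Galois extension of $\Ql$ with residue field $\kk=\F_{l^2}$. Group schemes are commutative, and a \emph{point} is a $\Qlbar$-valued point.

\subsection{Group schemes of type $\tau$}

Let $\cG$ be a finite flat group scheme over $\OO_E$ killed by $l$, with affine algebra $\OO(\cG)$ and augmentation ideal $J$. The cotangent space of its closed fibre is $J/(J^2+\pi J)$, and we write $\Lie\cG_{\kk}$ for the dual space. Let $D(\cG_{\kk})$ be the contravariant Dieudonn\'e module of the closed fibre. The functor $D$ is exact, it takes a group of order $l^n$ to a $\kk$-vector space of dimension $n$ with a Frobenius-semilinear operator $F$, and there is a functorial isomorphism
\begin{equation}\label{cotangent}
D(\cG_{\kk})/FD(\cG_{\kk})\cong J/(J^2+\pi J)
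\end{equation}
(Chapter III of \cite{Fontaine77}).

By \emph{descent data} on $\cG$ we mean a semilinear action $f\mapsto[g]f$ of $\Gal(E/\Ql)$ on the Hopf algebra $\OO(\cG)$. The action of $G_E$ on points then extends to $G_{\Ql}$ by the rule
\begin{equation}\label{action}
([g]f)(gP)=g(f(P)).
\end{equation}
Moreover $I_l$ acts $\kk$-linearly on the closed fibre, and hence on both sides of \eqref{cotangent}, through a cyclic group of order $l^2-1$.

\begin{defn}
A \emph{group scheme of type $\tau$} is a finite flat group scheme $\cG$ over $\OO_E$, killed by $l$ and equipped with descent data, such that every character of $I_l$ occurring in $D(\cG_{\kk})$ is $\omega_2^{-m}$ or $\omega_2^{-lm}$.
\end{defn}

These two characters are distinct, since $l+1\nmid m$. The scheme-theoretic closure of a $G_{\Ql}$-stable group of points of $\cG$ is a finite flat closed subgroup scheme \cite[\S2.1]{Raynaud}, and it is preserved by the descent data. By exactness of $D$, if $\cG$ has type $\tau$ then so do this subgroup scheme and the quotient by it. All subgroup schemes and quotients below are of this sort.

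\subsection{Integral models for first-order deformations}

\begin{prop}\label{model}
Let $\Lambda$ be $\Fl$ or $\Fl[t]/t^2$, and let $R\to\Lambda$ be a surjection. The resulting $G_{\Ql}$-module $\Lambda^2$ is the group of points of a group scheme of type $\tau$.
\end{prop}

\begin{proof}
The kernel of $R^{univ}\to\Lambda$ is open, and contains the intersection of the closed ideals attached to the deformations of type $\tau$. As $R^{univ}$ is compact, the kernel already contains the intersection $\mathfrak a$ of the ideals attached to finitely many of them, say $\rho_1,\dots,\rho_n$. So $T=(R^{univ}/\mathfrak a)^2$ is a stable $\Zl$-lattice in a $\Ql$-subrepresentation $V$ of $(\rho_1\oplus\dots\oplus\rho_n)\otimes\Ql$, and $\Lambda^2$ is a quotient of $T/lT$.

A nilpotent operator commuting with $\tau$ is zero, and $\tau$ is trivial on $I_E$. Thus $V|_{G_E}$ is crystalline with Hodge-Tate weights in $\{0,1\}$. For $l$ odd, any such representation is the rational Tate module of an $l$-divisible group $\Gamma$ over $\OO_E$ (Th\'eor\`eme 1.4 of \cite{Breuil}). After an isogeny we may assume that $\Gamma$ has Tate module $T$. The generic fibre functor on $l$-divisible groups is fully faithful (Theorem 4 of \cite{Tate}), so the action of $G_{\Ql}$ on $T$ gives descent data on $\Gamma$.

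By Proposition B.3.1 of \cite{CDT} there is an $I_l$-equivariant isomorphism
$$ WD(V)\cong\Hom_{W(\kk)}(D(\Gamma_{\kk}),\Qlbar). $$
Since $\tau$ is rational over $\Ql$, the only characters occurring on the left are $\omt^m$ and $\omt^{lm}$. As $D(\Gamma[l]_{\kk})=D(\Gamma_{\kk})/l$, the group scheme $\Gamma[l]$ has type $\tau$. Its group of points is $T/lT$, and we take the quotient corresponding to $\Lambda^2$.
\end{proof}

\subsection{Strategy of the proof}

Write $\rhobar$ as an extension of $\chi_2$ by $\chi_1$. A first-order deformation of $\rhobar$ has a filtration with graded pieces $\chi_1,\chi_2,\chi_1,\chi_2$, and the main point is that the extension between the two middle pieces splits. We show that a nonsplit extension of order $l^2$ forces the affine algebra to be generated by one element, and makes $J/J^2$ as large as a cyclic module killed by $l$ can be. A second nonsplit extension on top of it would produce a larger cyclic module, which is impossible. So the deformation is triangular. The same estimates show that its diagonal characters move only by unramified twists, and this leaves one parameter.

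\section{Identification of group schemes of order $l$}

By Theorem 2 of \cite{OortTate}, a finite flat group scheme $\cA$ of order $l$ over $\OO_E$ has affine algebra $\OO_E[x]/(x^l-ax)$, where $a$ divides $l$ and $x$ generates the augmentation ideal. We call $x$ a \emph{coordinate} on $\cA$. At every nonzero point it has valuation
$$ d_{\cA}=v(a)/(l-1), \qquad 0\le d_{\cA}\le l+1. $$
When $\cA$ has descent data, let $\chi_{\cA}:G_{\Ql}\to\Fl^\times$ give the action on its points.

\begin{lemma}\label{orderl}
If $\cA$ has order $l$ and type $\tau$, then the pair $(d_{\cA},\chi_{\cA}|_{I_l})$ is
$$ (i,\ \omega^{i+j}) \qquad\text{or}\qquad (l+1-i,\ \omega^{1+j}). $$
\end{lemma}

\begin{proof}
Put $d=d_{\cA}$. Inertia acts on the line $D(\cA_{\kk})$ by $\omega_2^{-\mu}$, where $\mu=m$ or $lm$. The operator $F$ is semilinear and commutes with inertia, so inertia acts on its image by $\omega_2^{-l\mu}\ne\omega_2^{-\mu}$. Hence $F=0$. By \eqref{cotangent} the cotangent space is nonzero, so that $d>0$, and
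$$ [g]x\equiv\omega_2(g)^{-\mu}x \pmod{J^2+\pi J} \qquad (g\in I_l). $$
Let $P$ be a nonzero point. Multiplication by an integer $n$ on $\cA$ induces multiplication by $n$ on $J/J^2$, so $x(gP)/x(P)$ has residue $\chi_{\cA}(g)$. Apply \eqref{action} to $f=x$, divide by $x(P)$, and take residues. The result is $\omega_2^{-\mu}\chi_{\cA}=\theta_d$ on $I_l$, that is,
$$ \chi_{\cA}|_{I_l}=\theta_{\mu+d}. $$
Since $\chi_{\cA}^{l-1}=1$, the integer $(l-1)(\mu+d)$ is divisible by $l^2-1$. Thus $\mu+d\in(l+1)\Z$, and this determines $d$ in the range $0<d\le l+1$. If $\mu=lm$, then $d=i$ and $\mu+d=(l+1)(i+lj)$. If $\mu=m$, then $d=l+1-i$ and $\mu+d=(l+1)(1+j)$.
\end{proof}

We refer to these two possibilities as the two \emph{kinds}. For both of them $1\le d_{\cA}\le l$. If $\cA$ and $\cB$ are of different kinds, then
\begin{equation}\label{kinds}
d_{\cA}+d_{\cB}=l+1 \qquad\text{and}\qquad (\chi_{\cA}/\chi_{\cB})|_{I_l}=\omega^{d_{\cA}-1}.
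\end{equation}

\section{Extensions of order $l^2$}\label{ordertwo}

\subsection{Valuations of points}

Every group scheme $\cG$ in the rest of the article has type $\tau$ and is a successive extension of group schemes of order $l$. These are connected by Lemma \ref{orderl}, so $\OO(\cG)$ is local. For a point $P$ of $\cG$, put
$$ v(P)=\min_{f\in J}v(f(P))>0. $$
This does not change if $\cG$ is replaced by a closed subgroup scheme containing $P$. In particular, it is $d_{\cA}$ for a nonzero point of a subgroup scheme $\cA$ of order $l$.

We have $v(P)\ge r$ exactly when $P$ reduces to zero modulo the ideal of elements of valuation at least $r$. Reduction is a homomorphism, so
\begin{equation}\label{distance}
v(P-Q)=\min_f v(f(P)-f(Q)),
\end{equation}
where $f$ runs through any set of generators of the $\OO_E$-algebra $\OO(\cG)$. For the same reason the points with $v(P)>r$ form a subgroup, and by \eqref{action} it is $G_{\Ql}$-stable.

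Now consider an extension
$$ 0\to\cA\to\cG\to\cB\to0 $$
of group schemes of type $\tau$, with $\cA$ and $\cB$ of order $l$.

\begin{defn}
The extension is \emph{shallow} if $v(P)\le d_{\cB}/l$ for every point $P$ of $\cG$ outside $\cA$. It is \emph{wild} if wild inertia acts nontrivially on the points of $\cG$.
\end{defn}

\begin{lemma}\label{shallow}
If the extension is shallow, then $v(P)=d_{\cB}/l$ for every point $P$ outside $\cA$, and the map $\Lie\cG_{\kk}\to\Lie\cB_{\kk}$ is zero.
\end{lemma}

\begin{proof}
Let $x\in J$ be the pullback of a coordinate on $\cB$, and let $y\in J$ lift a coordinate on $\cA$. Then $\OO(\cG)/(x)=\OO(\cA)=\OO_E[y]/(y^l-ay)$, with $v(a)>0$. So $x$ and $y$ generate $\OO(\cG)$, by Nakayama's lemma, and
\begin{equation}\label{equation}
y^l-ay=xh \qquad\text{for some } h\in\OO(\cG).
\end{equation}
Let $P$ be a point outside $\cA$, and $Q$ a point of $\cA$. We have
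$$ v(x(P)-x(Q))=d_{\cB}>d_{\cB}/l\ge v(P-Q), $$
so \eqref{distance} gives $v(P-Q)=v(y(P)-y(Q))$. The $l$ numbers $y(Q)$ are the roots of $Y^l-aY$. Evaluating \eqref{equation} at $P$ therefore gives
$$ d_{\cB}+v(h(P))=\sum_{Q}v(P-Q)\le d_{\cB}. $$
Hence each term of the sum is $d_{\cB}/l$, and $v(h(P))=0$. As $\OO(\cG)$ is local, $h$ is a unit. Now \eqref{equation} shows that $x\in J^2+\pi J$, which is the second assertion.
\end{proof}

\subsection{Wild extensions}

\begin{prop}\label{wild}
Suppose that the extension is wild. Then
\begin{enumerate}
\item it is shallow;
\item $\cA$ and $\cB$ are of different kinds, and $d_{\cA}\ge2$;
\item if $\chi_{\cA}/\chi_{\cB}=\omega$ on $I_l$, the representation on its points is peu ramifi\'e.
\end{enumerate}
\end{prop}

\begin{proof}
The characters $\chi_{\cA}$ and $\chi_{\cB}$ are trivial on $I_E$. So the points of $\cG$ generate a cyclic extension $L$ of $E^{\rm nr}=\Qnr(\pi)$ of degree $l$, whose Galois group $\langle\sigma\rangle$ acts on them by unipotent matrices. Let $\varpi$ be a uniformizer of $L$, so that $v(\varpi)=1/l$. The ramification break of $L/E^{\rm nr}$ is the positive integer $b$ with $v(\sigma\varpi/\varpi-1)=b/l$. If $u$ is a unit of $L$, then $\sigma\varpi-\varpi$ divides $\sigma u-u$, so $v(\sigma u/u-1)>b/l$. For $w=\varpi^nu$ it follows that
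\begin{equation}\label{break}
v(\sigma w-w)\ge v(w)+b/l, \quad\text{with equality if } l\nmid n.
\end{equation}
If $P$ is a point outside $\cA$, then $\sigma P-P$ is a nonzero point of $\cA$. Since $\sigma$ fixes $E$, we have $f(\sigma P)=\sigma(f(P))$ for $f\in J$, and \eqref{distance} and \eqref{break} give
\begin{equation}\label{upper}
d_{\cA}=v(\sigma P-P)\ge v(P)+b/l.
\end{equation}

Conjugation by $I_l$ acts on $\langle\sigma\rangle$ through $\theta_{b/l}$, by Proposition 9 of \cite[Ch.~IV, \S2]{SerreLF}. From the matrices, it acts through $\chi_{\cA}/\chi_{\cB}$. Equating these and taking $l$th powers, we find $\omega_2^b=(\chi_{\cA}/\chi_{\cB})|_{I_l}$. We claim that
\begin{equation}\label{lower}
b\ge ld_{\cA}-d_{\cB},
\end{equation}
with strict inequality if $\cA$ and $\cB$ are of the same kind. In that case $\omega_2^b=1$, so indeed $b\ge l^2-1>(l-1)d_{\cA}$. If the kinds differ, then by \eqref{kinds} the right side of \eqref{lower} is $(l+1)(d_{\cA}-1)$. This is at most $l^2-1$, and is congruent modulo $l^2-1$ to the positive integer $b$, so the claim holds again.

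Together, \eqref{upper} and \eqref{lower} give $v(P)\le d_{\cB}/l$, which is (1). Lemma \ref{shallow} then says that $v(P)=d_{\cB}/l$, so \eqref{lower} is an equality. Therefore the kinds differ and $0<b=(l+1)(d_{\cA}-1)$, which gives (2).

If (3) failed, $L$ would contain an $l$th root $w$ of an element of $\Qnr$ of valuation prime to $l$. Then $\sigma w/w$ is an $l$th root of unity, and the case of equality in \eqref{break} gives $b/l=v(\sigma w/w-1)\ge l+1$. This contradicts $b\le l^2-1$.
\end{proof}

\begin{lemma}\label{nonsplit}
If $\chi_{\cA}\ne\chi_{\cB}$ and the representation of $G_{\Ql}$ on the points of $\cG$ is nonsplit, then the extension is wild.
\end{lemma}

\begin{proof}
The image of $G_{\Ql}$ contains an element with distinct eigenvalues. If the image were abelian, the eigenlines of this element would split the representation. So the image contains a nontrivial commutator. This is unipotent, hence of order $l$, and it comes from $I_l$ because $G_{\Ql}/I_l$ is abelian.
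\end{proof}

\subsection{Proof of Theorem \ref{main}(1)}

Because its centralizer is $\Fl$, the representation $\rhobar$ is a nonsplit extension of a character $\chi_2$ by a character $\chi_1\ne\chi_2$. If $R\neq0$, Proposition \ref{model} realizes $\rhobar$ on a group scheme $\cG$ of type $\tau$. Let $\cA$ be the closure of the stable line and $\cB=\cG/\cA$. This extension is wild by Lemma \ref{nonsplit}, so $\cA$ and $\cB$ are of different kinds. By Lemma \ref{orderl}, the restrictions of $\chi_1,\chi_2$ to $I_l$ are $\omega^{i+j},\omega^{1+j}$ in one order or the other. Their ratio is $\omega$ in the first order if $i=2$, and in the second if $i=l-1$. In those cases Proposition \ref{wild}(3) applies. \qed

\section{Extensions of orders $l^3$ and $l^4$}

\subsection{An obstruction in order $l^3$}

\begin{lemma}\label{three}
Let $\cH_1\subset\cH_2\subset\cH_3$ be group schemes of type $\tau$ and of orders $l,l^2,l^3$. If $\cH_2$ is wild, then $\cH_3/\cH_1$ is not a shallow extension of $\cH_3/\cH_2$ by $\cH_2/\cH_1$.
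\end{lemma}

\begin{proof}
Suppose that it is. By Proposition \ref{wild}, $\cH_2$ is also shallow, so Lemma \ref{shallow} applies to both. A tangent vector of $\cH_{3,\kk}$ at the origin thus maps to zero in $\cH_3/\cH_2$, and so is tangent to $\cH_2$. It then maps to zero in $\cH_2/\cH_1$, and so is tangent to $\cH_1$. Hence $\Lie\cH_{3,\kk}$ has dimension $1$.

By Nakayama's lemma the augmentation ideal $J$ of $\cH_3$ is generated by one element $z$, and $z$ generates $\OO(\cH_3)$ as an algebra. Therefore
$$ \OO(\cH_3)=\OO_E[Z]/(f), \qquad f(Z)=\prod_P(Z-z(P)), $$
where $P$ runs through the points of $\cH_3$, and $v(z(P))=v(P)$. The module $J/J^2\cong\OO_E/(f'(0))$ is killed by $l$, because $\cH_3$ is. Consequently
$$ \sum_{P\ne0}v(P)=v(f'(0))\le l^2-1. $$
On the other hand, put $\cA=\cH_1$ and $\cB=\cH_2/\cH_1$; these are of different kinds. By Lemma \ref{shallow} and \eqref{kinds}, the nonzero points of $\cH_2$ alone contribute
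$$ (l-1)d_{\cA}+(l^2-l)\frac{d_{\cB}}{l}=(l-1)(l+1) $$
to the sum. The other points of $\cH_3$ contribute a positive amount, a contradiction.
\end{proof}

\subsection{First-order deformations}

\begin{prop}\label{triangular}
Let $\rho$ be the deformation given by a surjection $R\to\Lambda=\Fl[t]/t^2$. In a suitable basis,
$$ \rho=\begin{pmatrix}\chi_1(1+t\alpha)&*\\0&\chi_2(1-t\alpha)\end{pmatrix} $$
for an unramified homomorphism $\alpha:G_{\Ql}\to\Fl$.
\end{prop}

\begin{proof}
Let $\e_1,\e_2$ be a basis of $\Lambda^2$ lifting one in which $\rhobar$ is upper triangular. Apply Proposition \ref{model}, and let $\cH_1\subset\cH_2\subset\cH_3\subset\cH_4$ be the closures of the stable $\Fl$-subspaces
$$ \langle t\e_1\rangle\subset\langle t\e_1,t\e_2\rangle\subset\langle t\e_1,t\e_2,\e_1\rangle\subset\Lambda^2. $$
The graded pieces have characters $\chi_1,\chi_2,\chi_1,\chi_2$; let $d_1,d_2,d_3,d_4$ be their invariants $d$. Both $\cH_2$ and $\cH_4/\cH_2$ realize $\rhobar$, so both are wild, and Proposition \ref{wild} gives
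\begin{equation}\label{ds}
d_1+d_2=l+1, \qquad d_3\ge2.
\end{equation}

By Lemma \ref{three}, the extension $\cN=\cH_3/\cH_1$ is not shallow. Hence it is not wild, and by Lemma \ref{nonsplit} the representation on its points is $\chi_2\oplus\chi_1$. Let $\cC\subset\cN$ be the closure of the $\chi_1$-line, and let $\cW\subset\cH_3$ be its preimage, an extension of $\cC$ by $\cH_1$. After adding a multiple of $t\e_2$ to $\e_1$, we may assume that the group of points of $\cW$ is $\langle t\e_1,\e_1\rangle=\Lambda\e_1$. So $\rho$ is upper triangular. All deformations of type $\tau$ have the same $\Zl^\times$-valued determinant, so $\det\rho=\chi_1\chi_2$. Thus $\rho$ has the displayed form for some homomorphism $\alpha$.

Suppose that $\alpha$ is ramified. Its values lie in $\Fl$, so $\cW$ is wild. By Proposition \ref{wild}, $\cH_1$ and $\cC$ are of different kinds and $d_1\ge2$. They have the same character, so \eqref{kinds} forces $d_1=l$ and $d_{\cC}=1$. The two kinds therefore have invariants $l$ and $1$, and \eqref{ds} gives $d_2=1$ and $d_3=l$.

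Now consider the points of $\cN$ with $v(P)>1$. They form a stable subgroup of $\chi_2\oplus\chi_1$, which contains neither summand because $d_2=d_{\cC}=1$. Since $\chi_1\ne\chi_2$, this subgroup is zero. So every nonzero point of $\cN$ has $v(P)\le1=d_3/l$, and $\cN$ is shallow after all. This contradiction shows that $\alpha$ is unramified.
\end{proof}

\subsection{Proof of Theorem \ref{main}(2)}

We may assume $R\ne0$. The lifts of Frobenius generate a dense subgroup of $G_{\Ql}$, so there is one with $\chi_1(s)\ne\chi_2(s)$; let $s$ be any such lift. Map $\Zl[[X]]$ to $R$ by sending $X$ to the trace of $s$ minus a lift of $\tr\rhobar(s)$ to $\Zl$. If this map is not onto, then $\mathfrak m_R/(\mathfrak m_R^2,l,X)\ne0$, so some surjection $R\to\Fl[t]/t^2$ kills $X$. The corresponding deformation $\rho$ is nontrivial, and $\tr\rho(s)\in\Fl$.

Write $\rho$ as in Proposition \ref{triangular}. The coefficient of $t$ in $\tr\rho(s)$ is $\alpha(s)(\chi_1(s)-\chi_2(s))$, so $\alpha(s)=0$. Being unramified, $\alpha$ vanishes. Thus, in a basis $\e_1,\e_2$,
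$$ \rho=\begin{pmatrix}\chi_1&(c+tc')\chi_2\\0&\chi_2\end{pmatrix}, $$
where $c$ and $c'$ are cocycles with values in $\Fl(\chi)$ and $\chi=\chi_1/\chi_2\ne1$. The class of $c$ defines $\rhobar$, so it is nonzero.

We claim that the class of $c'$ is a multiple of that of $c$. If $\chi\ne\omega$, this is because $H^1(G_{\Ql},\Fl(\chi))$ has dimension $1$, by local duality and the Euler characteristic formula \cite[Ch.~II, \S5]{SerreGC}. Suppose $\chi=\omega$. The extension defined by $c'$ is the subquotient $\langle\e_1,t\e_1,\e_2\rangle/\langle\e_1\rangle$ of $\rho$, so, like $\rhobar$, it is realized on a group scheme of type $\tau$. By Lemma \ref{nonsplit} and Proposition \ref{wild}(3), both classes are peu ramifi\'e. They therefore lie in the line $\Zl^\times\otimes\Fl$ of $H^1(G_{\Ql},\mu_l)=\Ql^\times\otimes\Fl$, and the claim follows.

So $c'=\lambda c+\kappa(\chi-1)$ for some $\lambda,\kappa\in\Fl$. Conjugation by
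$$ \begin{pmatrix}1-t\lambda&t\kappa\\0&1\end{pmatrix} $$
carries $\rho$ to the trivial deformation. This is a contradiction, and Theorem \ref{main} is proved. \qed

\end{document}
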